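\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\setenumerate[1]{label=\rm(\roman*)}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Strategyproof and Proportionally Fair\\ Facility Location on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aziz, Lam, Lee and Walsh proved that, on an interval, only the Uniform Phantom mechanism is strategyproof, unanimous and proportional, and only this mechanism is strategyproof and satisfies Unanimous Fair Share (UFS). We extend both characterizations to every compact convex subset of Euclidean space, for three or more agents. We assume neither anonymity, nor continuity, nor that the mechanism treats coordinates separately. A strategyproof, unanimous and proportional mechanism exists exactly when the domain is spanned by vertices of a box and is cut out of it by clause inequalities. Every such mechanism applies the Uniform Phantom mechanism along the axes of such a box. In particular, a budget can be divided in this way under Euclidean preferences only among two or four projects. Every strategyproof UFS mechanism is a coordinate-wise median with phantoms spaced evenly along a diameter of the domain, a statement that fails for two agents. We also determine the domains that admit such a mechanism for every number of agents.
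\end{abstract}

\section{Introduction.}

Many collective decisions have several dimensions. A clinic is placed on a map, a policy takes positions on several issues, and a budget is divided among several projects. In each case the feasible outcomes form a convex set and every agent wants the outcome to be close to her ideal point. One would like a procedure that cannot be manipulated and that gives each group an influence proportional to its size.

On an interval the problem is solved. The Uniform Phantom mechanism takes the median of the $n$ reports and $n-1$ evenly spaced fixed points. \citet[Theorem~2 and Corollary~2]{ALLW} show that it is the only strategyproof, unanimous and proportional mechanism. They also show that it is the only strategyproof mechanism satisfying Unanimous Fair Share (UFS), or the stronger axiom of Proportional Fairness (PF). They leave higher dimensions open. There, Euclidean preferences single out no axes, so nothing obviously forces a mechanism to work coordinate by coordinate. A mechanism that does so may also leave the feasible set. We ask two questions.
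\begin{quote}
\emph{On which convex domains is strategyproofness compatible with proportionality-based fairness? On those domains, what are all the mechanisms that achieve both?}
\end{quote}

We make three contributions. First, for every dimension, every compact convex domain and every $n\ge3$, we determine all strategyproof, unanimous and proportional mechanisms (Theorem~\ref{thm:prop}). They exist only on an explicit class of $0/1$ polytopes, and they are coordinate-wise Uniform Phantom mechanisms. The regular simplex with $m\ge2$ vertices belongs to this class exactly when $m\in\{2,4\}$.

Second, we show that every strategyproof UFS mechanism with $n\ge3$ is a Uniform Phantom mechanism along a diameter of the domain (Theorem~\ref{thm:ufs}). On a box, UFS remains equivalent to unanimity together with proportionality. On other domains the axioms separate, and PF is incompatible with strategyproofness on every domain of dimension at least two.

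Third, we characterize the domains that admit a strategyproof UFS mechanism for every $n$ (Theorem~\ref{thm:domains}). In the plane, these are the convex sets that lie in a rectangle and contain one of its diagonals.

\subsection{Related literature.}

\paragraph{One-dimensional characterizations.}
Phantom mechanisms go back to \citet{Moulin} and \citet{BJ}. \citet{FPPV} characterize the Uniform Phantom mechanism under anonymity and continuity, and \citet{ALLW} remove anonymity. \citet{JLPV} and \citet{BGSS} prove versions for other single-peaked preference domains.

\paragraph{Strategyproofness in several dimensions.}
\citet{BJ} and \citet{BMS} obtain coordinate-wise mechanisms when the axes are given and agents may weight them differently. Our preferences do not have this richness. Our feasibility arguments are instances of the intersection property of \citet{BMN} and \citet{BMS}. For Euclidean preferences, \citet{KR} and \citet{PSS} characterize anonymous mechanisms on the whole plane. \citet{Jia} characterizes the unanimous, anonymous, translation-equivariant strategyproof mechanisms on $\R^d$ with bounded individual influence. These results concern unbounded domains and assume anonymity. Jia also proves that unanimous strategyproof mechanisms on $\R^d$ are continuous. Our Lemma~\ref{lem:options}(i) is the counterpart of that theorem for bounded domains, and its proof has the same outline. The option-set technique is due to Laffond and to Barber\`a and Peleg; see \citet{BLL}.

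\paragraph{Budget aggregation.}
With $\ell_1$ preferences, strategyproof and proportional mechanisms exist for any number of projects \citep{FPPV}. With Euclidean preferences, \citet{Bei} prove an impossibility that assumes Pareto efficiency. The closest results to ours are in \citet[Section~3.3]{Loop}. That paper rules out strategyproof, unanimous and proportional mechanisms for three projects and even $n$, and it constructs one for four projects from three medians. Our Corollary~\ref{cor:simplex} adds odd $n$ for three projects, impossibility for five or more projects, and uniqueness for four, all for $n\ge3$.

\section{Model.}

Let $N=\{1,\dots,n\}$, with $n\ge2$, be the set of agents. The domain $X\subset\R^d$ is compact and convex. By passing to its affine hull, we assume that it has nonempty interior. Let $D$ be the largest Euclidean distance between two of its points. A pair $(a,b)$ attaining $D$ is called a \emph{diameter}. Agent $i$ has a location $x_i\in X$, and her utility is strictly decreasing in her cost $\|y-x_i\|$, where $y$ is the facility location. A \emph{mechanism} is a map $f:X^n\to X$.

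\begin{definition}[Strategyproof, unanimous]
A mechanism is \emph{strategyproof} if $\|f(\x)-x_i\|\le\|f(\x_{-i},x_i')-x_i\|$ for all $\x$, $i$ and $x_i'$. It is \emph{unanimous} if $f(y,\dots,y)=y$ for all $y\in X$.
\end{definition}

A \emph{frame} is an orthonormal basis $e_1,\dots,e_d$. Given a frame, $x_{ij}$ and $f_j$ denote the $j$th coordinates of $x_i$ and $f$. A \emph{box} is a product of $d$ nondegenerate compact intervals in some frame. If the sides of a box $B$ are rescaled to $[0,1]$, the functions $z_j$ and $1-z_j$ are the two \emph{literals} of coordinate $j$. Let $J$ be a nonempty set of coordinates and choose one literal $\lambda_j$ for each $j\in J$. We call $\sum_{j\in J}\lambda_j(z)\ge1$ a \emph{clause inequality}. For $t_j\ge0$, we call
\[
\{z\in B:\lambda_j(z)\le t_j\text{ for all }j\in J\}
\]
a \emph{corner} of $B$. The corner is \emph{small} if $\sum_{j\in J}t_j<1$.

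Proofs not given in the text are in the Appendix.

\section{Proportionality-based fairness.}

For $d=1$, the following axioms are those of \citet{ALLW}. On a simplex, proportionality is the axiom of \citet{FPPV}.

\begin{definition}[Proportionality]
A mechanism is \emph{proportional on} $E\subseteq X$ if $f(\x)=\frac1n\sum_i x_i$ for all $\x\in E^n$. It is \emph{proportional} if it is proportional on the set of extreme points of $X$.
\end{definition}

\begin{definition}[PF, UFS and IFS]
A mechanism satisfies \emph{Proportional Fairness (PF)} if, for all $\x$, $S\subseteq N$ and $i\in S$,
\[
\|f(\x)-x_i\|\le D\Big(1-\frac{|S|}{n}\Big)+\max_{k,l\in S}\|x_k-x_l\|.
\]
It satisfies \emph{Unanimous Fair Share (UFS)} if this holds whenever the members of $S$ share a location, and \emph{Individual Fair Share (IFS)} if it holds whenever $|S|=1$.
\end{definition}

PF implies UFS, and UFS implies IFS and unanimity. UFS also implies proportionality on $\{a,b\}$ for every diameter $(a,b)$. Indeed, the constraints of the groups at $a$ and at $b$ define two balls that meet only at the mean.

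\section{Strategyproof and proportionally fair mechanisms.}

We first describe the mechanisms that appear in our characterizations. Fix a frame. A \emph{coordinate-wise rule} is a map $f':(\R^d)^n\to\R^d$ of the form
\begin{equation}\label{eq:maxmin}
f'_j(\x)=\max_{\emptyset\ne S\subseteq N}\min\Big\{\beta^j_S,\ \min_{i\in S}x_{ij}\Big\},
\end{equation}
where $\beta^j_S\in[-\infty,\infty]$ is nondecreasing in $S$ and $\beta^j_N=\infty$. Squared costs add over coordinates, so this is a strategyproof and unanimous mechanism on every box in that frame.

A nonempty coalition $S$ \emph{wins at level $\tau$} in coordinate $j$ if $\beta_S^j>\tau$. The empty coalition never wins. Thus $f'_j(\x)>\tau$ exactly when $\{i:x_{ij}>\tau\}$ wins at level $\tau$. We say that two maps \emph{agree on} a box $W$ if they coincide on $W^n$. Two coordinate-wise rules agree on $W$ if and only if they have the same winning coalitions at all but finitely many levels of each side of $W$.

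\begin{definition}[Uniform Phantom mechanisms]
Given points $a\ne b$, let $p_k=a+\frac kn(b-a)$ for $k=0,\dots,n$. The \emph{Uniform Phantom mechanism along $(a,b)$} in a given frame returns the coordinate-wise median of $x_1,\dots,x_n,p_1,\dots,p_{n-1}$. The \emph{Uniform Phantom mechanism of a box} uses the frame of the box and any two opposite vertices.
\end{definition}

This is a coordinate-wise rule. If $a_j\le b_j$, then $\beta^j_S=p_{|S|,j}$ for $S\ne N$. Its outcome need not lie in $X$, but the following condition ensures that it does.

\begin{proposition}[Feasibility]\label{prop:feasible}
If $X$ lies in a box $B$ and $B\setminus X$ is a union of small corners, then the Uniform Phantom mechanism of $B$ maps $X^n$ into $X$.
\end{proposition}

\begin{proof}
Let $y\in B$ be the outcome and let $\lambda$ be a literal. If $k$ agents have $\lambda(x_i)>\lambda(y)$, then $k\le n\lambda(y)$. Otherwise these agents and the phantoms $k/n,\dots,(n-1)/n$ would be $n$ entries above the median. Now suppose that $y$ lies in a small corner. Fewer than $n$ agents have $\lambda_j(x_i)>\lambda_j(y)$ for some $j\in J$. Hence some agent lies in that corner, and so the corner meets $X$.
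\end{proof}

\subsection{Structure of strategyproof and unanimous mechanisms.}\label{sec:structure}

Both characterizations follow the same plan. Fairness gives a small box on which the mechanism is the coordinate-wise minimum in some frame. Strategyproofness carries this frame through the domain, one axis at a time. Proportionality identifies the winning coalitions along the way. In this subsection $f$ is strategyproof and unanimous.

For nonempty $S\subseteq N$, let $(y^S,\x)$ be the profile $\x$ with all reports in $S$ replaced by $y$. The \emph{option set} of $S$ is $O_S(\x)=\{f(y^S,\x):y\in X\}$. When everyone outside $S$ reports $z$, we write $O_S(z)$ for this set and $f^S(y,z)$ for the outcome. A \emph{two-group restriction} of $f$ is a map $g(y,z)=f(y^S,z^T,\x)$, with $S$ and $T$ disjoint and nonempty.

\begin{lemma}[Option sets]\label{lem:options}\
\begin{enumerate}
\item $O_S(\x)$ is compact and convex. It contains every outcome that $S$ can obtain by any joint report, and $f(y^S,\x)$ is the projection of $y$ onto it.
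\item Every two-group restriction satisfies
\begin{align}
g(y,z)+g(w,w)&=g(y,w)+g(w,z)\quad\text{for $w$ on the segment }[y,z],\label{eq:add}\\
g(y,z)&=g(y,g(z,z)).\label{eq:absorb}
\end{align}
\item If $z\in O_S(y)$, then $O_S(z)\subseteq O_S(y)$.
\item Suppose that $f$ agrees with a coordinate-wise rule $f'$ on a box $U\subseteq X$. Then $f-f'$ does not change when an agent moves within $U$, wherever in $X$ the other agents are.
\end{enumerate}
\end{lemma}

By (i), $f$ is Lipschitz and larger coalitions have larger option sets. Also, the outcome does not change when an agent moves along the segment towards it. We use these facts freely.

The next lemma produces the frame.

\begin{lemma}[A first box]\label{lem:seed}
Let $n\ge3$ and let $V\subseteq X$ be a nonempty open set. Suppose that, for $y,z\in V$ and nonempty $S,T\subsetneq N$, the relations $z\in O_S(y)$ and $y\in O_T(z)$ imply $y=z$. Then, in some frame, $f$ agrees with the coordinate-wise minimum on a box contained in $V$.
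\end{lemma}

\begin{lemma}[Extension along an axis]\label{lem:extend}
Let $U\subseteq W\subseteq X$ be boxes that differ only in their $j$th side. Suppose that $f$ agrees on $U$ with a rule that takes an order statistic in each coordinate. Then $f$ agrees on $W$ with a coordinate-wise rule that takes the same order statistics in all coordinates other than $j$.
\end{lemma}

\begin{lemma}[Winning coalitions]\label{lem:quota}
Suppose that $f$ is proportional on $\{a,b\}$ and agrees with a coordinate-wise rule on a box $W\subseteq X$. Let $\tau$ be interior to the $j$th side of $W$, with $a_j<\tau<b_j$ and $\tau\ne p_{kj}$ for all $k$. Then $S$ wins at level $\tau$ in coordinate $j$ if and only if $p_{|S|,j}>\tau$.
\end{lemma}

We apply these lemmas as follows. Let $f^*$ be a Uniform Phantom mechanism. Call $y\in\inte X$ \emph{regular} if $y_j\ne p_{kj}$ for all $j$ and all $k=0,\dots,n$. Call a regular point \emph{good} if $f$ agrees with $f^*$ on a box around it. Near a regular point, $f^*$ takes an order statistic in each coordinate. So Lemma~\ref{lem:extend} applies to a thin box around any axis-parallel segment in $\inte X$ that starts at a good point.

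If every regular point is good, then $f=f^*$. Indeed, by Lemma~\ref{lem:options}(iv) the Lipschitz map $f-f^*$ has derivative zero almost everywhere, and it vanishes at unanimous profiles.

\subsection{Characterization of proportional and strategyproof mechanisms.}

We can now state our main result.

\begin{theorem}[Characterization: proportional, unanimous, and strategyproof]\label{thm:prop}
Let $n\ge3$. A mechanism $f$ on $X$ is strategyproof, unanimous and proportional if and only if it is the Uniform Phantom mechanism of a box $B$ such that
\begin{enumerate}
\item every extreme point of $X$ is a vertex of $B$, and
\item $X$ is the set of points of $B$ that satisfy some (possibly empty) list of clause inequalities.
\end{enumerate}
Every box with these two properties gives a mechanism on $X$.
\end{theorem}

\begin{proof}
We begin with the backward direction. A point $z\in B$ that violates a clause inequality lies in the small corner with $t_j=\lambda_j(z)$, and this corner misses $X$. So Proposition~\ref{prop:feasible} applies. The mechanism is strategyproof and unanimous, and it returns the mean when all reports are vertices of $B$.

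For the forward direction, fix an extreme point $c$ of $X$. By proportionality, $O_{\{i\}}(c)$ contains $c+(v-c)/n$ for every extreme point $v$. By convexity it contains $V:=\inte(c+(X-c)/n)$. If $y\in V$ and $\emptyset\ne S\subsetneq N$, then $y\in O_{N\setminus S}(c)$, which says that $y$ is the projection of $c$ onto $O_S(y)$. Therefore
\[
\|z-c\|^2\ge\|y-c\|^2+\|z-y\|^2\quad\text{for all }z\in O_S(y).
\]
So Lemma~\ref{lem:seed} applies to $V$ and gives a frame. Let $B$ be the smallest box in this frame that contains $X$, and let $f^*$ be its Uniform Phantom mechanism.

For each $j$ there are extreme points of $X$ on both facets of $B$ orthogonal to $e_j$. Apply Lemma~\ref{lem:quota} to these pairs. It shows that whenever $f$ agrees with a coordinate-wise rule on a box in $X$, it agrees with $f^*$ there. Hence the box of Lemma~\ref{lem:seed} contains a good point. By Lemma~\ref{lem:extend}, a regular point is good if it differs from a good point in only one coordinate. Any two regular points are joined in $\inte X$ by an axis-parallel path with regular corners. Thus every regular point is good, and $f=f^*$.

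Rescale $B$ to $[0,1]^d$. To prove (i), place one agent at an extreme point $v$ and the others at an extreme point whose $j$th coordinate is $0$. Proportionality gives $\min\{v_j,1/n\}=v_j/n$, so $v_j\in\{0,1\}$. In particular, $X$ is a polytope.

To prove (ii), write the inequality of a facet of $X$ as $\sum_{j\in J}\nu_j\lambda_j(z)\ge\gamma$ with all $\nu_j>0$. After reflecting coordinates, $\lambda_j(z)=z_j$. Suppose that a vertex of the facet has two coordinates $j,k\in J$ equal to $1$. Choose $w$ in the relative interior of the facet with $w_j,w_k>1-1/n$. For small $\varepsilon>0$, both points $w\pm\varepsilon(\nu_ke_j-\nu_je_k)$ lie in the facet. Divide the agents between them, with at least one at each. In coordinates $j$ and $k$ all reports exceed all phantoms, so the outcome is $w-\varepsilon(\nu_ke_j+\nu_je_k)$. This point is not in $X$, a contradiction.

Hence every vertex of the facet has $\sum_{j\in J}z_j\le1$. If the sum is $0$ at some vertex, then $\gamma=0$ and the inequality holds throughout $B$. Otherwise the facet lies in the hyperplane $\sum_{j\in J}z_j=1$, and its inequality is a clause inequality.
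\end{proof}

The divisions of a budget among $m$ projects form a regular simplex with $m$ vertices. Theorem~\ref{thm:prop} reduces this case to counting.

\begin{corollary}[Budget aggregation]\label{cor:simplex}
Let $n\ge3$ and let $X$ be a regular simplex with $m\ge2$ vertices. A strategyproof, unanimous and proportional mechanism exists if and only if $m\in\{2,4\}$, and it is then unique.
\end{corollary}

\begin{proof}
The case $m=2$ is an interval. Let $m\ge3$ and let $B$ be as in Theorem~\ref{thm:prop}. Identify each literal with the set of vertices of $X$ at which it equals $1$. This is a nonempty proper subset. The covariance matrix of a uniformly random vertex is a multiple of the identity. So literals $E,F$ of different coordinates satisfy $|E\cap F|=|E||F|/m$. In particular they intersect, and no literal is a singleton.

The facet opposite a vertex $v$ therefore does not lie in a facet of $B$, and it is given by a clause inequality. Each vertex other than $v$ lies in exactly one literal of the clause, and $v$ lies in at least two. Any two literals $E,F$ of the clause thus meet exactly in $v$, and $|E||F|=m$. If there were only two, then $|E|+|F|=m+1$ and one would be a singleton. So there are at least three. They all have size $q=\sqrt m$, and their number is $(m-1)/(q-1)=q+1$.

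Every vertex thus lies in at least $q+1$ literals of size $q$. There are then at least $m(q+1)/q>d$ such literals, so both literals of some coordinate have size $q$. This gives $q^2=2q$ and $m=4$. The three coordinates must be the three partitions of the vertices into pairs, which determines $B$. Conversely, the tetrahedron with vertices $(0,0,0),(1,1,0),(1,0,1),(0,1,1)$ is cut out of the unit cube by four clause inequalities, one for each missing vertex.
\end{proof}

\subsection{Characterization of UFS and strategyproof mechanisms.}

UFS gives proportionality only on diameters. The next theorem shows that one diameter is enough, provided that an agent at one of its ends receives her individual fair share.

\begin{theorem}[Characterization: Uniform Phantom mechanisms along a segment]\label{thm:ufs}
Let $n\ge3$ and let $a,b\in X$ be distinct. A mechanism $f$ on $X$ is strategyproof, unanimous, proportional on $\{a,b\}$, and satisfies
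\begin{equation}\label{eq:ifs}
\|f(\x)-b\|\le\Big(1-\frac1n\Big)\|a-b\|\quad\text{whenever some agent reports }b,
\end{equation}
if and only if it is the Uniform Phantom mechanism along $(a,b)$ in some frame. In particular, every strategyproof UFS mechanism is a Uniform Phantom mechanism along each diameter of $X$.
\end{theorem}

The proof needs one more lemma. It says that a single agent can obtain $p_1$ even when the other agents move slightly away from $a$.

\begin{lemma}\label{lem:sharp}
Let $n\ge3$ and let $f$ have the four properties in Theorem~\ref{thm:ufs}. Then the set
\[
X_0=\{y\in X:f^{N\setminus\{i\}}(y,p_1)=p_1\text{ for all }i\}
\]
is convex. For each $z\in X$ it contains $a+\varepsilon(z-a)$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ufs}]
In the backward direction only \eqref{eq:ifs} needs comment. If an agent reports $b$, then $n$ of the $2n-1$ entries in coordinate $j$ lie between $p_{1j}$ and $b_j$, and so does their median.

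For the forward direction, let $V=\inte X_0$. Apply Lemma~\ref{lem:sharp} to the vertices of a simplex around any $z\in\inte X$. It shows that $a+\varepsilon(z-a)\in V$ for small $\varepsilon>0$. Suppose that $y,z\in V$ and $z\in O_S(y)$, with $S\ne N$. Then $z$ is the projection of $y$ onto $O_{N\setminus S}(z)$, a set that contains $p_1$. Therefore
\[
\|y-p_1\|^2\ge\|z-p_1\|^2+\|y-z\|^2.
\]
So Lemma~\ref{lem:seed} applies and gives a frame. Orient its axes so that $a_j\le b_j$ for all $j$. Let $f^*$ be the Uniform Phantom mechanism along $(a,b)$ in this frame.

\paragraph{Step 1: regular points of $V$ are good.}
Suppose that $f$ agrees with a coordinate-wise rule $f'$ on a box $W\subseteq V$. Place agent $i$ at $p_1$ and everyone else at $y\in W$. The outcome of $f$ does not depend on $y$, so by Lemma~\ref{lem:options}(iv) neither does the outcome of $f'$. Let $\tau$ be interior to the $j$th side of $W$, and move $y_j$ across $\tau$. We find that $\{i\}$ wins if $\tau<p_{1j}$, and that $N\setminus\{i\}$ loses if $\tau>p_{1j}$. Thus $f'$ has the winning coalitions of $f^*$ below $p_{1j}$ and above $p_{n-1,j}$. Lemma~\ref{lem:quota} covers the levels in between. So $f$ agrees with $f^*$ on $W$. As in Theorem~\ref{thm:prop}, Lemmas~\ref{lem:seed} and~\ref{lem:extend} now show that every regular point of the convex set $V$ is good.

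\paragraph{Step 2: every regular point $z$ is good.}
Start from a regular point $a+\varepsilon(z-a)\in V$. Follow the segment to $z$ by an axis-parallel path in $\inte X$ with regular corners, along which every coordinate $j$ moves away from $a_j$. Consider a step in coordinate $j$ from a good point $y$ to $y'$, and take the rule given by Lemma~\ref{lem:extend}. We check that it has the winning coalitions of $f^*$ at levels near $y'_j$.

If $a_j<y'_j<b_j$, this is Lemma~\ref{lem:quota}. If $y'_j<a_j$, then $y'_j<y_j<a_j$. All nonempty coalitions win at level $y_j$, and hence at all lower levels. If $y'_j>b_j$, it suffices to find a lower level at which only $N$ wins. Take $y_j$ if $y_j>b_j$, and otherwise use Lemma~\ref{lem:quota} at a level just below $b_j$. So $y'$ is good. We conclude that $f=f^*$.
\end{proof}

On a box, the equivalence between UFS and proportionality survives. The equivalence with PF holds only in one dimension.

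\begin{corollary}\label{cor:box}
Let $n\ge3$.
\begin{enumerate}
\item If $X$ is a box, the following are equivalent for a strategyproof mechanism: it is unanimous and proportional; it satisfies UFS; it is the Uniform Phantom mechanism of $X$.
\item If $d\ge2$ and $X$ is a ball or a regular simplex, no strategyproof mechanism satisfies UFS.
\item If $d\ge2$, no strategyproof mechanism satisfies PF, whatever the domain.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ be strategyproof and satisfy UFS. By Theorem~\ref{thm:ufs}, it is a Uniform Phantom mechanism along a diameter $(a,b)$. Let $(a',b')$ be any diameter. If $a'_j\ne b'_j$, Lemma~\ref{lem:quota} shows that the two diameters give the same phantoms in coordinate $j$. As $n\ge3$, this forces $\{a'_j,b'_j\}=\{a_j,b_j\}$. The diameters have equal length, so $|b'_j-a'_j|=|b_j-a_j|$ for every $j$. Thus there are finitely many directions of diameters, and $a'=a$ implies $b'=b$. This proves (ii).

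If $X$ is a box, its $2^d$ diagonal vectors must therefore be those of the box spanned by $a$ and $b$ in the frame of $f$. So the two boxes are equal. Conversely, the Uniform Phantom mechanism of a box satisfies UFS in each coordinate \citep[Proposition~3]{ALLW}, and summing squares gives UFS. Together with Theorem~\ref{thm:prop}, this proves (i).

For (iii), PF implies UFS, so the proof of Theorem~\ref{thm:ufs} gives a box on which $f$ is the coordinate-wise minimum. Inside it, put one agent at $z-\delta(3e_1+e_2)$, one at $z-\delta(e_1+3e_2)$ and the rest at $z$. The agents at $z$ have cost $\sqrt{18}\,\delta$, whereas PF with $S=N$ allows only $\sqrt{10}\,\delta$.
\end{proof}

Condition \eqref{eq:ifs} cannot be dropped from Theorem~\ref{thm:ufs}. Let $X=\{|z_1|+|z_2|\le1\}$. By Proposition~\ref{prop:feasible}, the Uniform Phantom mechanism of $[-1,1]^2$ is a mechanism on $X$, and it is proportional on both diameters. For $n\ge3$, it violates \eqref{eq:ifs} when one agent is at $b=(1,0)$ and the others are at $(-1+2/n,2/n)$. The assumption $n\ge3$ cannot be dropped either, as the first part of the next proposition shows.

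\begin{proposition}[Two agents]\label{prop:two}
Let $n=2$.
\begin{enumerate}
\item On a disc there is a strategyproof UFS mechanism that is not anonymous.
\item On a box, the only strategyproof, unanimous and proportional mechanism is the Uniform Phantom mechanism of the box.
\end{enumerate}
\end{proposition}

\section{Domains that admit UFS and strategyproof mechanisms.}

Theorem~\ref{thm:ufs} lets us decide which domains admit a fair mechanism regardless of the population size.

\begin{theorem}[Characterization: domains]\label{thm:domains}
The following are equivalent.
\begin{enumerate}
\item $X$ admits a strategyproof UFS mechanism for every $n\ge2$.
\item $X$ admits a strategyproof UFS mechanism for infinitely many $n$.
\item $X$ lies in a box $B$ and contains two opposite vertices of $B$, and $B\setminus X$ is a union of small corners.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (iii), $X$ and $B$ have the same $D$. The Uniform Phantom mechanism of $B$ satisfies UFS and is feasible by Proposition~\ref{prop:feasible}. This gives (i), which gives (ii).

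Assume (ii) and fix a diameter $(a,b)$. For each admissible $n\ge3$, Theorem~\ref{thm:ufs} gives a frame. Let $B_n$ be the possibly degenerate box spanned by $a$ and $b$ in that frame. Along a subsequence the frames converge, and $B_n$ converges to some $B$. Put one agent at $a$ and the others at $x\in X$. The outcome lies in $B_n$, and by UFS it is within $D/n$ of $x$. Hence $X\subseteq B$, and $B$ is nondegenerate.

Let $z\in B\setminus X$. A hyperplane separating $z$ from $X$ gives literals $\lambda_j$, $j\in J$, such that the corner with $t_j=\lambda_j(z)$ misses $X$. Shrink $J$ until it is minimal with this property. For each $j\in J$ there is then a point $x^j\in X$ with $\lambda_k(x^j)\le t_k$ for all $k\in J\setminus\{j\}$.

Suppose that $t:=\sum_{j\in J}t_j\ge1$. Put $n_j=nt_j/t+O(1)$ agents at $x^j$, with $\sum_jn_j=n$. Measure coordinate $j$ by the literal of $B_n$ that converges to $\lambda_j$. At least $n-n_j$ reports and $n_j$ phantoms are at most $t_j+o(1)$, so the outcome is too. (If $n_j=n$, then $t_j\ge1-o(1)$ and the bound is trivial.) A limit point of these outcomes lies both in $X$ and in the corner, a contradiction. So the corner is small.
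\end{proof}

In the plane, the condition on corners is automatic. Let $B=[0,1]^2$ with $(0,0),(1,1)\in X$, and let $z\in B\setminus X$ with, say, $z_2<z_1$. If the small corner $\{w\in B:w_1\ge z_1,\ w_2\le z_2\}$ contained some $w\in X$, then $z$ would lie in the triangle with vertices $w$, $(w_1,w_1)$ and $(w_2,w_2)$, and so in $X$. For example, a triangle satisfies the conditions of Theorem~\ref{thm:domains} exactly when it is right or obtuse.

\section{Discussion and directions for future research.}

Uniform Phantom mechanisms remain the only candidates in every dimension, but whether one is available depends on the shape of the domain. Table~\ref{tab} lists some cases.

\begin{table}[h]
\centering
\caption{Strategyproof mechanisms for $n\ge3$. The first row is due to \citet{ALLW}, and existence on the tetrahedron to \citet{Loop}.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\toprule
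Domain & Unanimous and proportional & UFS & PF\\
\midrule
Interval & unique & unique & unique\\
Box, $d\ge2$ & unique & unique & none\\
Regular tetrahedron & unique & none & none\\
Regular simplex, $d\notin\{1,3\}$ & none & none & none\\
Ball, $d\ge2$ & none & none & none\\
\bottomrule
\end{tabular}
\end{table}

Two questions remain open. First, we have proved Theorem~\ref{thm:prop} for two agents only when $X$ is a box, and Proposition~\ref{prop:two}(i) shows that two-agent mechanisms can behave differently. Second, our proofs use the Euclidean norm throughout, and we do not know the corresponding characterizations for other norms.

\appendix
\section{Omitted proofs.}

We write $P_C$ for the projection onto a closed convex set $C$, and $D_i$ for the Jacobian with respect to the $i$th report. Inequalities between symmetric matrices refer to the positive semidefinite order.

\subsection{Proof of Lemma~\ref{lem:options}.}

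In any strategyproof mechanism, changing the reports of $S$ to $y$ one at a time never moves the outcome farther from $y$. So $f(y^S,\x)$ is nearest to $y$ among all outcomes that $S$ can obtain. It follows that these outcomes form the set $O_S(\x)$, that this set is closed, and that two-group restrictions are strategyproof. We first treat two agents.

\begin{lemma}\label{lem:twoagents}
Let $g:X^2\to X$ be strategyproof with convex range $R$. Then its option sets are convex, it is Lipschitz, and it satisfies \eqref{eq:add} and \eqref{eq:absorb}. For each $t\in(0,1]$ and almost all $(x,y)$,
\begin{equation}\label{eq:ray}
(D_1g)(x,y)=(D_1g)(x,x+t(y-x)).
\end{equation}
\end{lemma}

\begin{proof}
Note that $g(x,x)=P_R(x)$. Define
\begin{equation}\label{eq:uv}
u(x,y)=x\cdot g(x,y)-\tfrac12\|g(x,y)\|^2,\qquad v(x,y)=y\cdot g(x,y)-\tfrac12\|g(x,y)\|^2.
\end{equation}
By strategyproofness, $u(\cdot,y)$ and $v(x,\cdot)$ are maxima of affine functions. They are convex and uniformly Lipschitz, with subgradient $g(x,y)$.

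\paragraph{Step 1: $u$ and $v$ are Lipschitz.}
Fix $x,x'$ with $\delta=\|x-x'\|>0$, and let $h(w)=v(x,w)-v(x',w)$. With $z=g(x,w)$ and $z'=g(x',w)$, the inequality $\|z-x\|\le\|z'-x\|$ reads $h(w)\ge(w-x)\cdot(z-z')$. So the Lipschitz function $H(t)=h(x+t(y-x))$ satisfies $H\ge tH'$ almost everywhere, and $H(t)/t$ is nonincreasing.

The point $q=P_R(x')$ is available to agent 2 against $x'$, and $(x'-q)\cdot(z-q)\le0$. Hence
\[
h(w)\le(w-q)\cdot(z-q)-\tfrac12\|z-q\|^2\le(w-x')\cdot(z-q)-\tfrac12\|z-q\|^2\le\tfrac12\|w-x'\|^2.
\]
Taking $t=\delta/D$ gives $h(y)\le H(t)/t\le(\delta+tD)^2/(2t)=2D\delta$. So $v$ is Lipschitz, and symmetrically so is $u$. In particular $g=\nabla_xu=\nabla_yv$ almost everywhere, and $g$ is measurable.

\paragraph{Step 2: second derivatives.}
We differentiate in the sense of distributions on $(\inte X)^2$. The matrices $A=D_1g$ and $B=D_2g$ are Hessians of convex functions, so they are symmetric and positive semidefinite. Hence $T_{ijk}=\partial_{x_i}\partial_{y_j}g_k$ is symmetric in all three indices, where subscripts now denote coordinates. Put $Q=\frac12\|g\|^2=x\cdot g-u=y\cdot g-v$. Then
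\[
\partial_{x_i}Q=\sum_kx_k\,\partial_{x_i}g_k,\qquad\partial_{y_j}Q=\sum_ky_k\,\partial_{y_j}g_k.
\]
Equating mixed derivatives gives $\sum_k(y_k-x_k)T_{ijk}=0$. By the symmetry of $T$,
\begin{equation}\label{eq:pde}
((y-x)\cdot\nabla_y)A=0,\qquad((y-x)\cdot\nabla_x)B=0.
\end{equation}
For $0\le s<t\le1$, let $F_{s,t}$ be the composition of a distribution $F$ with the invertible linear map
\[
\Phi_{s,t}(x,y)=(x+s(y-x),\ x+t(y-x)),
\]
which sends $(\inte X)^2$ into itself. The distribution $F_{s,t}$ depends smoothly on $(s,t)$. By \eqref{eq:pde}, $A_{s,t}$ does not depend on $t$ and $B_{s,t}$ does not depend on $s$.

\paragraph{Step 3: convexity.}
Since $\partial_sg_{s,t}=A_{s,t}(y-x)$ does not depend on $t$, we have $g_{0,1}-g_{s,1}=g_{0,t}-g_{s,t}$ for $0<s<t\le1$. Put $w=x+s(y-x)$ and let $t\downarrow s$. The point $g(w,w')\in R$ is at least as close to $w'$ as $P_R(w)$ is. So it tends to $P_R(w)$ as $w'\to w$. We obtain, almost everywhere,
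\begin{equation}\label{eq:aeadd}
g_{0,1}+P_R(w)=g_{0,s}+g_{s,1}.
\end{equation}
Differentiate in $y$ and use $B_{0,1}=B_{s,1}$. This gives $A_{s,1}+B_{0,s}=(DP_R)(w)$. The images of the maps $\Phi_{s,1}$ exhaust $(\inte X)^2$ as $s\downarrow0$, so
\begin{equation}\label{eq:bound}
0\le A(x,y)\le(DP_R)(x)\le I.
\end{equation}
The continuous function $\frac12\|x\|^2-u(x,y)$ thus has a positive semidefinite distributional Hessian in $x$. By mollification and continuity, it is convex in $x$ for every $y$. It equals half the squared distance from $x$ to agent 1's option set, so that set is convex. The same holds for agent 2.

Now $g$ is a projection onto a convex set in each variable, and hence Lipschitz. So \eqref{eq:aeadd} holds everywhere, which is \eqref{eq:add}. The equality $A_{0,1}=A_{0,t}$ is \eqref{eq:ray}.

\paragraph{Step 4: identity \eqref{eq:absorb}.}
The matrix $(DP_R)(x)$ annihilates $x-P_R(x)$. By \eqref{eq:bound}, so does $A(x,y)$ almost everywhere. Let $x_t=P_R(x)+t(x-P_R(x))$. For $t\in(0,1]$ we have $(x_t-x'_t)\cdot(x-x')\ge t\|x-x'\|^2$. So $x\mapsto x_t$ has a Lipschitz inverse, and preimages of null sets are null. By Fubini's theorem, for almost all $(x,y)$ the map $t\mapsto g(x_t,y)$ has derivative zero almost everywhere. By continuity, $g(x,y)=g(P_R(x),y)$ everywhere. Exchanging the agents gives \eqref{eq:absorb}.
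\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:options}]
The restriction to groups $S$ and $T$ has range $O_{S\cup T}(\x)$, and $O_N(\x)=X$. So (i) follows from Lemma~\ref{lem:twoagents} by downward induction on $|S|$, and (ii) follows as well.

For (iii), let $S\ne N$, $z\in O_S(y)$ and $w\in O_S(z)$, and put $q=f^S(w,y)$. Since $q$ is the projection of $w$ onto $O_S(y)$, we have $\|w-z\|^2\ge\|w-q\|^2+\|q-z\|^2$. Also, $q$ lies in $O_{N\setminus S}(w)$, whose nearest point to $z$ is $w$. So $\|q-z\|\ge\|w-z\|$, and hence $w=q\in O_S(y)$.

For (iv), fix $i$ and a box $U_0\subset\inte U$. Choose $t>0$ so small that $x'_k=x_i+t(x_k-x_i)$ lies in $U$ whenever $x_i\in U_0$ and $x_k\in X$. Apply \eqref{eq:ray} to $f$ and to $f'$, once for each $k\ne i$. For almost all $\x$ with $x_i\in U_0$ we get $D_i(f-f')(\x)=D_i(f-f')(\x')=0$. The claim follows because $f-f'$ is Lipschitz.
\end{proof}

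\subsection{Proof of Lemma~\ref{lem:seed}.}

\begin{proof}
We work near a fixed point of $V$. Since $f$ is Lipschitz and unanimous, reports near that point give outcomes near it. Each step below holds after shrinking the neighborhood. All coalitions are nonempty and proper.

\paragraph{Step 1: all coalitions have the same options.}
Partition $N$ into $S$, $\{i\}$ and $T$, and let $z\in O_{S\cup\{i\}}(y)$. Put $q=f^S(z,y)$. Fix $S$ at $z$ and apply \eqref{eq:absorb} to the groups $\{i\}$ and $T$. This gives $z\in O_{S\cup\{i\}}(q)$. Since $q\in O_{N\setminus S}(z)$, the hypothesis gives $q=z$, so $z\in O_S(y)$.

As $n\ge3$, any two coalitions are connected by adding and removing single agents. So locally all the sets $O_S(y)$ equal one convex set $O(y)$. All the maps $f^S(x,y)$ equal one operation $x\wedge y$, which is commutative because $f^S(x,y)=f^{N\setminus S}(y,x)$.

Write $z\preceq y$ if $z\in O(y)$, or equivalently $z\wedge y=z$. This is a closed partial order by Lemma~\ref{lem:options}(iii) and the hypothesis, and $x\wedge y\preceq x,y$. Let $C(z)$ be the normal cone of $O(z)$ at $z$. Then
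\begin{equation}\label{eq:cone}
z\preceq y\iff y-z\in C(z).
\end{equation}

\paragraph{Step 2: $x\wedge y$ is the greatest lower bound.}
We first note that
\begin{equation}\label{eq:least}
f(\x)=z\quad\text{if }x_i=z\text{ for some }i\text{ and }z\preceq x_k\text{ for all }k.
\end{equation}
Indeed, $z$ is the point of $O_{N\setminus\{i\}}(z)$ nearest to each $x_k$. So the outcome stays at $z$ as the other agents move one at a time from $z$ to their reports.

Now let $z\preceq x,y$ and $w=x\wedge y$. Split $N$ into three groups and write $f(\cdot,\cdot,\cdot)$ for the outcome. By \eqref{eq:least} and two applications of \eqref{eq:absorb},
\[
z=f(z,x,y)=f(z,w,y)=f(z,w,y\wedge w)=f(z,w,w).
\]
Thus $z\preceq w$.

\paragraph{Step 3: an acute cone.}
If $w\preceq z$, then $w_t=z+t(w-z)\preceq z$ for $t\in(0,1]$, by convexity. By \eqref{eq:cone}, $w_t\preceq2z-w$. Letting $t\downarrow0$ gives
\begin{equation}\label{eq:reflect}
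w\preceq z\implies z-w\in C(z).
\end{equation}
The polar cone $C(z)^\circ$ is the closed cone generated by $O(z)-z$, so $-C(z)^\circ\subseteq C(z)$. A vector orthogonal to $C(z)$ therefore lies in $C(z)$ and is zero. So $C(z)$ has nonempty interior.

For a nonzero rational vector $r$, the set $Z_r=\{z:r\in C(z)\}$ is relatively closed by \eqref{eq:cone}. On each line parallel to $r$, all but countably many $z\in Z_r$ have $z-tr\in Z_r$ for arbitrarily small $t>0$. For such $z$ we get $z-tr\in O(z)$, and hence $r\cdot v\ge0$ for all $v\in C(z)$. Choose $z$ outside all the exceptional null sets, and put $C=C(z)$. Rational vectors are dense in $C$, so $u\cdot v\ge0$ for all $u,v\in C$. In particular, $C$ is pointed and is generated by its extreme rays.

\paragraph{Step 4: the cone is an orthant.}
We adapt the classical argument that a self-dual lattice cone is an orthant. Let $u\in C$ be small and let $z\preceq w\preceq z+u$. By \eqref{eq:cone}, $z\preceq w\preceq2(z+u)-w$. So $u$ is the midpoint of two vectors of $C$, one of which is $w-z$. Hence $w-z$ lies in every face of $C$ that contains $u$.

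For small $u,v$ on distinct extreme rays, Step 2 now gives $(z+u)\wedge(z+v)=z$. So $z$ is the projection of $z+u$ onto a convex set containing $z+v$, and $u\cdot v\le0$. With Step 3, the extreme rays are pairwise orthogonal. Thus $C$ is the nonnegative orthant of a frame.

Take a box $U\subset z+\inte C$ near $z$. For $w\in U$, let $w^j$ be $w$ with its $j$th coordinate replaced by $z_j$. We have $z\preceq w\wedge w^j\preceq w^j$, so the $j$th coordinate of $w\wedge w^j$ is $z_j$. This point is at least as close to $w$ as $w^j$ is, so it equals $w^j$. By \eqref{eq:reflect}, $e_j\in C(w)$. This holds for all $j$ and all $w\in U$.

Finally, let $\x\in U^n$ have coordinate-wise minimum $m$. Since $f(\x)\in O(x_i)$ for all $i$, we have $f(\x)\le m$ in every coordinate. Since $m\preceq x_i$ for all $i$, \eqref{eq:least} shows that agent 1 can obtain $m$. She strictly prefers $m$ to every other point below it, so $f(\x)=m$.
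\end{proof}

\subsection{Proof of Lemma~\ref{lem:extend}.}

We use the following comparison principle, which says that the option sets of two groups cannot both be enlarged.

\begin{lemma}\label{lem:compare}
Let $g,g'$ be two-group restrictions of strategyproof and unanimous mechanisms. Let $Y$ be a convex subset of both domains with $g'(Y^2)\subseteq Y$ and $g(y,y)=g'(y,y)$ for all $y\in Y$. Suppose that, for $y,z\in Y$,
\[
g'(z,y)=z\implies g(z,y)=z,\qquad g'(y,z)=z\implies g(y,z)=z.
\]
Then $g=g'$ on $Y^2$.
\end{lemma}

\begin{proof}
For $x,y\in Y$, the point $g'(x,y)$ is available to each group under $g$. So the functions in \eqref{eq:uv} satisfy $u\ge u'$ and $v\ge v'$ on $Y^2$, with equality on the diagonal. Fix $x,y\in Y$, and put $x_t=x+t(y-x)$ and $\Delta(t)=(y-x)\cdot(g-g')(x,x_t)$. By \eqref{eq:add}, $(y-x)\cdot(g-g')(x_s,x_t)=\Delta(t)-\Delta(s)$ for $s<t$. Integrating from the diagonal gives
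\[
0\le(u-u')(x_s,x_t)=\int_s^t(\Delta(r)-\Delta(t))\,dr,\qquad
0\le(v-v')(x_s,x_t)=\int_s^t(\Delta(r)-\Delta(s))\,dr.
\]
Take one endpoint at a maximum of the continuous function $\Delta$. It follows that $\Delta$ is constant, so $u(x,y)=u'(x,y)$. Thus $g'(x,y)$ is as close to $x$ as the projection $g(x,y)$, and the two points are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Let $\varphi_k$ be the order statistic used on $U$ in coordinate $k$.

\paragraph{Step 1: profiles in $W^n$ with an agent in $U$.}
Let $k\ne j$. Suppose first that the $k$th coordinates of the agents other than $i$ are distinct and interior to the $k$th side of $U$, which is also that of $W$. By Lemma~\ref{lem:options}(iv), $f_k-\varphi_k$ is constant as $x_i$ ranges over $U$. On an open subset of $U$ we have $\varphi_k=x_{ik}$, so there the $k$th row of $D_if$ is $e_k$. Moving $x_i$ towards the outcome changes nothing, so $(D_if)(x_i-f(\x))=0$. Hence $f_k=x_{ik}$ on this subset, and the constant is zero.

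By continuity, $f_k=\varphi_k$ for all $k\ne j$ whenever $\x\in W^n$ and $x_i\in U$. The Jacobians of $f$ in the individual reports are symmetric almost everywhere. So on this set of profiles $f_j$ depends only on the $j$th coordinates.

\paragraph{Step 2: the rule in coordinate $j$.}
Consider a two-group restriction $g$ and points $y,z\in W$ that lie on a line with some $q\in U$. Whatever the order of the three points, \eqref{eq:add} expresses $g(y,z)$ as an affine combination of three values of $g$. At each of these values, either the two groups report the same point or one of them reports $q$. We call this the \emph{collinear reduction}.

Let $\ell$ be a chord of $W$ parallel to $e_j$. It meets $U$. By Step 1, the collinear reduction and induction on the number of distinct reports, $f$ maps $\ell^n$ into the line through $\ell$. The outcome cannot lie beyond an end of $\ell$, since moving all agents to that end would contradict unanimity. So $f$ restricts to a strategyproof and unanimous mechanism $\varphi_j$ on $\ell$.

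The mechanism $\varphi_j$ has the form \eqref{eq:maxmin}, as in \citet{Moulin} and \citet{BJ}. Indeed, each report acts by projection onto an interval. So whether the outcome exceeds $\tau$ depends only on the set of reports exceeding $\tau$, and does so monotonically. Let $f'$ be the coordinate-wise rule with coordinates $\varphi_j$ and $\varphi_k$, $k\ne j$. By Step 1, $f=f'$ at all profiles in $W^n$ with an agent in $U$.

\paragraph{Step 3: all profiles.}
We prove $f=f'$ on $(\inte W)^n$ by induction on the number of groups into which $N$ is partitioned, where each group makes a common report. For one group this is unanimity. Otherwise fix all but two groups, and let $g,g'$ be the restrictions of $f,f'$. They coincide on the diagonal by induction. By the collinear reduction,
\begin{equation}\label{eq:steep}
g(y,z)=g'(y,z)\quad\text{if $y,z\in\inte W$ lie on a line that meets }U.
\end{equation}
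By Lemma~\ref{lem:compare} and symmetry, it remains to show that $g'(z,y)=z$ implies $g(z,y)=z$ for $y,z\in\inte W$.

If $g'(z,y)=z$, then $g(z,z)=g'(z,z)=z$. Let $K$ be the normal cone at $z$ of the convex set $g(z,X)$. We must show $y-z\in K$. Write $y-z=v+\alpha e_j$ with $v\perp e_j$. Since $g'$ is coordinate-wise, $g'(z,z+\alpha e_j)=z$, and \eqref{eq:steep} gives $\alpha e_j\in K$. So it suffices to show $v\in K$.

Let $\psi$ be the $j$th coordinate of $g'$. Fix a small $\delta>0$ and then a much smaller $\varepsilon>0$, so that the lines used below meet $U$.

\emph{Case 1: $\psi(z_j+\sigma\delta,z_j)=z_j$ for some sign $\sigma$.} Then $g'(z+\sigma\delta e_j,z+\varepsilon v)=z$, and by \eqref{eq:steep} the same holds for $g$. Moving the first group to the outcome gives $g(z,z+\varepsilon v)=z$. So $v\in K$.

\emph{Case 2: $\psi(z_j-\delta,z_j)<z_j<\psi(z_j+\delta,z_j)$.} In one dimension, moving a report farther from an outcome that it does not equal changes nothing. So $\psi(z_j+\delta,z_j-\delta)>z_j$. For the same reason, this rules out $\psi(z_j,z_j-\delta)<z_j$. Hence $\psi(z_j,z_j-\delta)=z_j$, and symmetrically $\psi(z_j,z_j+\delta)=z_j$. Thus $g'(z,z+\varepsilon v\pm\delta e_j)=z$. By \eqref{eq:steep}, both vectors $\varepsilon v\pm\delta e_j$ lie in $K$, and so does $v$.

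This completes the induction. Continuity extends the equality to $W^n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quota}.}

\begin{proof}
Let $f'$ be the coordinate-wise rule and let $1\le k\le n-1$. Take a set $T$ of $k-1$ agents and two further agents $i$ and $l$. Put $T$ at $b$, agent $l$ at $p_k$, and everyone else except $i$ at $a$.

If $i$ reports $a$, the outcome is $p_k$: this is so when $l$ reports $b$, and $l$ can then move to the outcome. If $i$ reports $b$, the outcome is again $p_k$, starting from $l$ at $a$. So both $a$ and $b$ project to $p_k$ in the option set of $i$. That set therefore lies in a hyperplane orthogonal to $b-a$.

By Lemma~\ref{lem:options}(iv), $(b-a)\cdot f'$ is constant as $x_i$ ranges over $W$. It is a sum of functions of separate coordinates and $b_j\ne a_j$, so $f'_j$ is constant. Now move $x_{ij}$ across $\tau$. If $p_{kj}<\tau$, then $T$ wins if and only if $T\cup\{i\}$ wins. If $p_{kj}>\tau$, then $T\cup\{l\}$ wins if and only if $T\cup\{l,i\}$ wins.

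Let $p_{rj}<\tau<p_{r+1,j}$. Starting from $\emptyset$, the first equivalence shows that every coalition of size at most $r$ loses. Starting from $N$, the second shows that every coalition of size at least $r+1$ wins.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sharp}.}

\begin{proof}
Write $p=p_1$ and $e=b-a$. Fix $i$, and let $S=N\setminus\{i\}$ and $O=O_S(p)$. The condition $f^S(y,p)=p$ says that $y-p$ lies in the normal cone of $O$ at $p$. So $X_0$ is convex.

\paragraph{Step 1: outcomes along a segment.}
We claim that, for any $x,y\in X$, the curve $\gamma(t)=f^S(x_t,x)$ with $x_t=x+t(y-x)$ has at most $d+1$ affine pieces on $[0,1]$. By \eqref{eq:add}, $f^S(x_t,x_s)=x_s+\gamma(t)-\gamma(s)$ for $s\le t$. A group located at $x_t$ cannot gain by changing its report along the segment. So, where $\gamma$ is differentiable at $t$,
\[
\big(x_t-x_s-\gamma(t)+\gamma(s)\big)\cdot\gamma'(t)=0\quad\text{for all }s\le t.
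\]
Differentiate in $s$, from the left if $s=t$. We get $(y-x-\gamma'(s))\cdot\gamma'(t)=0$ at all points of differentiability $s\le t$. Thus $\gamma'(s)$ is the orthogonal projection of $y-x$ onto the span of $\{\gamma'(t):t\ge s\}$. These subspaces decrease with $s$, so they change at most $d$ times. This proves the claim.

\paragraph{Step 2: the set $O$.}
By proportionality, $f^S(a,b)=p$ and $f^S(b,a)=p_{n-1}$. Moving agent $i$ towards the outcome gives $f^S(a,p_2)=f^S(a,p)=p$ and $f^S(b,p)=p_{n-1}$. Since $n\ge3$, we have $p_2\in[p,p_{n-1}]\subseteq O$. Lemma~\ref{lem:options}(iii) and \eqref{eq:ifs} now give
\begin{equation}\label{eq:ball}
O=O_S(p_2)\subseteq O_S(b)\subseteq\{w:\|w-b\|\le\|p-b\|\}.
\end{equation}
By Step 1, $P_O$ has at most $d+1$ affine pieces on every segment of $X$ that starts at $p$ or at $p_2$.

\paragraph{Step 3: the tangent cone.}
Let $L$ be the closed cone generated by $O-p$. As $\delta\downarrow0$, the projections onto $(O-p)/\delta$ converge to $P_L$ locally uniformly. Also $P_L(-e)=0$, because $P_O(a)=p$.

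Fix $z\in X$ and put $\zeta=z-p$. For $M>0$ and small $\delta$, the point $p+\delta(\zeta-Me)$ is a convex combination of $p$, $z$ and $a$, so it lies in $X$. Magnify the segment from this point to $p_2$ by the factor $1/\delta$ about $p$. It converges to the half-line $\{\zeta-\mu e:\mu\le M\}$. So $\mu\mapsto P_L(\zeta-\mu e)$ has at most $d+1$ affine pieces on $[0,M]$, for every $M$. It is therefore affine for large $\mu$. Its norm is at most $\|\zeta\|$, so for large $\mu$ it equals a constant $\xi$. Since $\xi\cdot(\zeta-\mu e-\xi)=0$ for all these $\mu$, we have $\xi\cdot e=0$.

Fix such a $\mu$. By Step 2, $t\mapsto P_O(p+t(\zeta-\mu e))$ is affine for small $t\ge0$, and its initial velocity is $\xi$. So $p+t\xi\in O$ for small $t$. As $\xi$ is orthogonal to $b-p$, \eqref{eq:ball} forces $\xi=0$. Thus $\zeta-\mu e$ is normal to $O$ at $p$ for all large $\mu$. The lemma follows, because
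\[
a+\varepsilon(z-a)-p=\varepsilon\Big(\zeta-\frac{1-\varepsilon}{n\varepsilon}\,e\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}.}

\begin{proof}
Point (i): Let $X$ be the unit disc. Let $f(x,y)$ be the coordinate-wise median of $x$, $y$ and $0$, taken in the standard frame if $\det(x,y)\ge0$ and in the frame rotated by $45^\circ$ otherwise. The two frames give the same outcome when $\det(x,y)=0$.

Fix $y\ne0$. In either frame, the outcome is the projection of $x$ onto a rectangle with diagonal $[0,y]$. Consider a point of either rectangle that lies strictly on the other side of the line $\R y$ from $x$. It is farther from $x$ than its orthogonal projection onto that line, which lies in $[0,y]$ and hence in both rectangles. It follows that the outcome always lies weakly on the side of the report, and that crossing the line never helps. A misreport on the same side gives a point of the same rectangle, so it does not help either. If $x$ is on the line, its outcome is optimal in both rectangles, and if $y=0$ the outcome is constant. The same argument applies to agent 2, so $f$ is strategyproof.

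The outcome lies in a rectangle with diagonal $[0,x]$ and in one with diagonal $[0,y]$. So it lies in the disc, and each cost is at most $1=D/2$. With unanimity, this gives UFS. The reports $(\frac12,0)$ and $(0,\frac12)$ give the outcome $(0,0)$ in one order and $(\frac14,\frac14)$ in the other.

Point (ii): Let $f$ be strategyproof, unanimous and proportional, and let $f^*$ be the Uniform Phantom mechanism of the box $X$. For a vertex $v$, proportionality and convexity give $O_{\{2\}}(v)\supseteq(v+X)/2$. Each vertex $v'$ adjacent to $v$ projects to $(v+v')/2$, which gives the reverse inclusion. So $f(v,y)=f^*(v,y)$ for all $y\in X$. As $v$ varies, these points are the vertices of agent 1's option set against $y$ under $f^*$. By convexity, that set lies in $O_{\{1\}}(y)$. The same holds for agent 2, and Lemma~\ref{lem:compare} gives $f=f^*$.
\end{proof}

\end{document}
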